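# The Green correspondence for $GL(m|n)$ and $OSp(m|2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Green correspondence for all finite-dimensional indecomposable representations of the complex supergroups $GL(m|n)$ and $OSp(m|2n)$. They correspond bijectively to modules over the normalizers of the subgroups $SL(1|1)^k$, subject to one explicit linear condition that has no counterpart for finite groups. This identifies the semisimplification of the whole representation category in local terms. We also prove that the defect groups of a block are conjugate, that support does not detect relative projectivity, and that vertices of indecomposable modules need not be conjugate. For these supergroups, this answers the three open questions of Entova-Aizenbud, Serganova and Sherman.

## 1. Introduction

### 1.1. Setting

We work over $\mathbb C$. Modules are rational supermodules and morphisms are even. The category of finite-dimensional $H$-modules is $\operatorname{Rep}H$, and indecomposable modules are understood to be finite-dimensional. We write $M\mid M'$ if $M$ is a direct summand of $M'$.

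Let $G=G(E)$ be either $GL(E)$ with $E=\mathbb C^{m|n}$, or the full orthosymplectic supergroup of $E=\mathbb C^{m|2n}$. Its defect $d$ is $\min(m,n)$ or $\min(\lfloor m/2\rfloor,n)$, respectively.

Let $U=\mathbb C^{1|1}$, and let $e,f\in\mathfrak{sl}(U)$ be the odd matrix units. In the general linear case put $B=U$ and $A=GL(U)$. In the orthosymplectic case put $B=U\oplus U^*$, with its hyperbolic form, and let $A\subset OSp(B)$ be the stabilizer of the unordered pair $\{U,U^*\}$. Fix nested decompositions, orthogonal in the second case,
$$E=B_1\oplus\dots\oplus B_k\oplus E_k\qquad(0\le k\le d),\tag{1}$$
where each $B_i$ is a copy of $B$. Put
$$S_k=SL(U)^k,\qquad T_k=(S_k)_0\cong\mathbb G_m^k,\qquad A_k=A\wr\mathfrak S_k,\qquad G_k=G(E_k).$$
The normalizer of $S_k$ is $N_k=A_k\times G_k$. We write $e_i,f_i$ for the copies of $e,f$ in the $i$-th factor, and $s_{ij}$ for the transpositions. For $I\subset[d]=\{1,\dots,d\}$, let $S_I$ and $T_I$ be the products of the factors indexed by $I$.

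For quasireductive supergroups $D\subset H$, an $H$-module is *$D$-projective* if it is a direct summand of a module $\operatorname{Ind}_D^HM'$. The group $S_d$ is a Sylow subgroup of $G$. In particular, every $G$-module is $S_d$-projective [SS1, SV, SSV].

Let $\mathcal P_k(H)$ be the category of finite-dimensional $S_k$-projective $H$-modules. The *level* of an indecomposable module is the least $k$ for which it is $S_k$-projective. Level $0$ means projective.

A module is *$k$-degenerate* if its restriction to $S_k$ is a summand of $Y_1\oplus\dots\oplus Y_k$, where each $Y_i$ is an $S_{[k]\setminus\{i\}}$-projective $S_k$-module.

### 1.2. Previous results

Serganova, Sherman and Vaintrob [SSV] proved the Sylow theorems for supergroups. They asked for a theory of defect groups and for an analogue of Green's correspondence [G].

The best results known to us are those of Entova-Aizenbud, Serganova and Sherman [ESS]. They showed that restriction induces a full tensor functor
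$$F:\overline{\operatorname{Rep}G}\to\overline{\operatorname{Rep}N_d}$$
between semisimplifications. This gives an injection on indecomposables of nonzero superdimension. For finite groups the analogous functor is an equivalence [EO], but for $GL(n|n)$ with $n\ge2$ it is not. They determined the image in defect one, where they obtained a stable equivalence. They closed with three questions [ESS, §4.4]:

1. Is a module supported in rank at most $k$ necessarily $S_k$-projective?
2. Are the defect groups of a block conjugate?
3. What is the essential image of $F$?

Heidersdorf [H] computed $\overline{\operatorname{Rep}GL(m|1)}$. Heidersdorf and Weissauer [HW] reduced the semisimplification for $GL(m|n)$ to that for $GL(n|n)$, on the tensor subcategory generated by the simple modules.

### 1.3. New results

**Definition.** A finite-dimensional module $V$ over $A_k$ or $N_k$ is *admissible* if $T_k$ acts trivially and, for all $i\ne j$ in $[k]$,
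$$1-s_{ij}=[e_i+e_j,[f_i+f_j,\phi_{ij}]]\tag{2}$$
for some even linear map $\phi_{ij}:V\to V$ commuting with $e_l$ and $f_l$ for all $l\in[k]\setminus\{i,j\}$.

It suffices to check $(i,j)=(1,2)$, so admissibility is the solvability of one system of linear equations. It passes to direct sums and summands.

**Theorem A (Green correspondence).** *Let $1\le k\le d$.*

1. *There is a bijection $M\leftrightarrow W$ between the isomorphism classes of indecomposable $G$-modules of level $k$ and those of admissible indecomposable $N_k$-modules of level $k$. It is determined by either of the relations*
$$\operatorname{Res}_{N_k}M\cong W\oplus(k\text{-degenerate}),\qquad \operatorname{Ind}_{N_k}^GW\cong M\oplus(S_{k-1}\text{-projective}).$$
2. *These modules $W$ are exactly the products $V\boxtimes P$, where $V$ is an admissible indecomposable $A_k$-module of level $k$ and $P$ is an indecomposable projective $G_k$-module.*
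3. *Let $\mathcal A_k$ be the category of admissible modules in $\mathcal P_k(N_k)$. The bijection is induced by an equivalence*
$$\mathcal P_k(G)/\mathcal P_{k-1}(G)\simeq\mathcal A_k/\mathcal P_{k-1}(N_k),$$
*where each quotient kills the maps factoring through the indicated modules.*

The condition on $V$ does not involve $m$ or $n$. So the indecomposables of level $k$ are determined by those of $GL(k|k)$ or $OSp(2k|2k)$, together with the projectives of $G_k$.

**Theorem B.** *The simple objects in the essential image of $F$ are exactly the admissible indecomposable $N_d$-modules of nonzero superdimension. There are equivalences of symmetric tensor categories*
$$\overline{\operatorname{Rep}GL(m|n)}\simeq\overline{\operatorname{Rep}GL(d|d)}\boxtimes_{\mathrm{sVec}}\operatorname{Rep}GL(m-d|n-d),$$
$$\overline{\operatorname{Rep}OSp(m|2n)}\simeq\overline{\operatorname{Rep}OSp(2d|2d)}\boxtimes_{\mathrm{sVec}}\operatorname{Rep}OSp(m-2d|2n-2d).$$

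A *vertex* of an indecomposable module is a minimal quasireductive subgroup relative to which it is projective. A *defect group* of a block is a minimal one relative to which all its modules are projective.

**Theorem C.** *Let $\mathcal B$ be a block of $\operatorname{Rep}G$ of atypicality $k$, let $L\in\mathcal B$ be simple, and let $D\subset G$ be quasireductive. The following are equivalent:*

- *(i) every module in $\mathcal B$ is $D$-projective;*
- *(ii) $L$ is $D$-projective;*
- *(iii) $D$ contains a $G_0$-conjugate of $S_k$.*

*Hence the defect groups of $\mathcal B$, and the vertices of $L$, are exactly the conjugates of $S_k$.*

**Theorem D.**

1. *If $d\ge2$, some finite-dimensional $G$-module supported in rank at most $1$ is not $S_{d-1}$-projective. So Question 1 has a negative answer for every $1\le k<d$.*
2. *For $n\ge2$, some indecomposable $GL(n|n)$-module has two non-conjugate vertices.*

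Theorem D explains why Theorem A is stated in terms of levels, and not supports or vertices. The exceptional basic supergroups have defect one and are covered by [ESS]. We do not treat types $P$ and $Q$.

The main difficulty is that $G/N_k$ has positive dimension, so Mackey's formula is unavailable. Theorem 4.1 is a substitute for it.

## 2. Preliminaries

### 2.1. Relative projectivity

Induction between quasireductive supergroups is exact, commutes with direct sums, and is right adjoint to restriction. Projective and injective modules coincide, and they are direct sums of finite-dimensional ones [SS1, §2].

By adjunction, the following are equivalent for an $H$-module $M$:

- $M$ is $D$-projective;
- the unit $M\to\operatorname{Ind}_D^HM=M\otimes\mathbb C[H/D]$ splits;
- maps into $M$ extend along all $D$-split monomorphisms.

The property is preserved by sums, summands, induction, conjugation of $D$, and tensoring with any module. If $M$ is finite-dimensional and $D$-projective, then so is $M^*$, since $M^*\mid M^*\otimes M\otimes M^*$. Hence every $D$-split surjection onto such an $M$ splits. To see this, replace the source by the finite-dimensional submodule generated by a section, and dualize.

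Every $A_k$-module is $S_k$-projective, because $A_k/S_k$ is reductive. Also $\operatorname{Ind}_{A_k}^{N_k}V=V\boxtimes\mathbb C[G_k]$. It follows that
$$\text{the indecomposables of }\mathcal P_k(N_k)\text{ are the modules }V\boxtimes P,\tag{3}$$
with $V$ indecomposable and $P$ indecomposable projective. These products are indecomposable because $P$ has no odd endomorphisms, as $G_k$ contains the parity operator of $E_k$.

Let $\Lambda_I$ be the exterior algebra on the $e_i,f_i$ with $i\in I$. Modules over $S_I/T_I$ are the same as $\Lambda_I$-modules. On a nonzero weight space of $T_{\{i\}}$, the elements $e_i,f_i$ generate a matrix superalgebra. So an $S_k$-module with no $T_k$-invariants is $k$-degenerate, and $B$ is a projective $SL(U)$-module.

**Lemma 2.1.** *For $0\le k\le d$ there is $\Xi_k\in\mathcal P_k(G)$ whose restriction to $N_k$ has a nonzero summand with trivial $A_k$-action. For $k<d$ it can be chosen $(k+1)$-degenerate.*

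*Proof.* Take $\Xi_d=\mathbb C$. For $k<d$ let $\dim E_{k+1}=(p|q)$, and let $\lambda$ be the rectangle with $p+1$ rows and $q+1$ columns. The Schur functor $\mathbb S_\lambda$ kills $\mathbb C^{a|b}$ exactly when $a\le p$ and $b\le q$ [BR]. Put $\Xi_k=\mathbb S_\lambda(E)$. It has the nonzero $N_k$-summand $\mathbb S_\lambda(E_k)$.

For $r\le d$, decompose $\Xi_k|_{S_r}$ by multidegree in $B_1,\dots,B_r$. A component whose degree is zero exactly at the indices in $I$ is $S_I$-projective, since $B$ is projective. It vanishes if $|I|>k$. The case $r=k+1$ gives degeneracy. The case $r=d$ gives $S_k$-projectivity, because $\Xi_k\mid\operatorname{Ind}_{S_d}^G\Xi_k$. ∎

For $k\ge1$ put $\mathcal D_k=\Xi_{k-1}\otimes\Xi_{k-1}^*$. The coevaluation $\eta:\mathbb C\to\mathcal D_k$ splits over $S_{k-1}$, since $\Xi_{k-1}$ has a trivial summand there. It therefore splits over every $S_{[k]\setminus\{i\}}$.

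**Lemma 2.2.** *Let $H$ be $A_k$, $N_k$ or $G$, and let $M$ be an $H$-module.*

1. *$M$ is $S_{k-1}$-projective if and only if it is $S_k$-projective and $k$-degenerate. In that case $M\mid M\otimes\mathcal D_k$.*
2. *Suppose $M$ is $S_k$-projective. A map $M'\to M$ that factors through a $k$-degenerate $H$-module factors through $1\otimes\eta:M'\to M'\otimes\mathcal D_k$.*

*Proof.* (1) If $M$ is $S_{k-1}$-projective, then $M\to M\otimes\mathcal D_k$ splits, and its target is $k$-degenerate. For the converse, use $M\mid\operatorname{Ind}_{S_k}^HM$ and the conjugacy of the groups $S_{[k]\setminus\{i\}}$ in $H$.

(2) The map $Y\to Y\otimes\mathcal D_k$ splits over $S_k$ when $Y$ is an $S_{[k]\setminus\{i\}}$-projective $S_k$-module. Hence it does so for every $k$-degenerate $Y$. So every map $Y\to M$ extends to $Y\otimes\mathcal D_k$. Now use the naturality of $1\otimes\eta$. ∎

### 2.2. Duflo–Serganova functors

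An odd element $x$ is *homological* if $x^2=\frac12[x,x]$ is semisimple. Then $DS_xM$ is the cohomology of $x$ on the invariants $M^{x^2}$. This functor is symmetric monoidal, has long exact sequences, and kills projectives if $x\ne0$ [GHSS, SS1].

Every homological element of $\mathfrak g$ is conjugate to some $x=\sum x_i\in(\operatorname{Lie}S_d)_{\bar1}$. Its *rank* is the number of nonzero $x_i$. A module is *supported in rank at most $k$* if $DS_x$ kills it whenever $x$ has larger rank.

The functor $DS_{e_1+\dots+e_k}$ kills each $\mathbb C[S_{\{i\}}]$ with $i\le k$, and so kills $k$-degenerate modules. In particular, finite-dimensional $k$-degenerate modules have superdimension zero.

We need an infinite-dimensional form of Dade's lemma; compare [BCR].

**Lemma 2.3.** *Let $Y$ be a module of at most countable dimension over $\Lambda=\Lambda(w_1,\dots,w_r)$. If $DS_xY=0$ for every nonzero $x$ in the span of the $w_i$, then $Y$ is free.*

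*Proof.* The module $Y$ has a form $Y_0$ over a countable subfield $\mathbb F\subset\mathbb C$. Put $R=\mathbb F[z_1,\dots,z_r]$. The complex $\mathcal K=R\otimes Y_0$, with differential $\sum z_i\otimes w_i$ and graded by polynomial degree, computes $\operatorname{Ext}^\bullet_\Lambda(\mathbb F,Y_0)$.

Every residue field of $R$ embeds in $\mathbb C$ over $\mathbb F$. So $\mathcal K\otimes_R\kappa(\mathfrak p)$ is acyclic for all primes $\mathfrak p\ne(z_1,\dots,z_r)$.

Each $\mathcal K'=\mathcal K[z_i^{-1}]$ is therefore acyclic. Otherwise, choose an ideal $\mathfrak p\subset R[z_i^{-1}]$ maximal such that $\mathcal K'/\mathfrak p\mathcal K'$ is not acyclic. This ideal is prime, and every element outside it acts invertibly on the cohomology. So that cohomology equals the cohomology of $\mathcal K'\otimes\kappa(\mathfrak p)$, a contradiction.

Now tensor $\mathcal K$ with the exact Čech sequence
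$$0\to R\to\bigoplus_i R[z_i^{-1}]\to\dots\to R[(z_1\cdots z_r)^{-1}]\to H^r_{(z)}(R)\to0.$$
This gives $H^1(\mathcal K)\cong H^{1-r}(H^r_{(z)}(R)\otimes Y_0)$. The latter is zero, because $H^r_{(z)}(R)$ lives in degrees at most $-r$. Thus $Y$ is injective, hence free. ∎

### 2.3. Admissibility

**Lemma 2.4.** *Let $V$ be admissible and let $x=\sum x_l\in(\operatorname{Lie}S_k)_{\bar1}$. If $x_i$ and $x_j$ are copies of the same nonzero element of $\mathfrak{sl}(U)$, then $s_{ij}$ acts trivially on $DS_xV$.*

*Proof.* After a change of basis in $\mathfrak{sl}(U)_{\bar1}$, equation (2) reads $1-s_{ij}=[x_i+x_j,\psi]$, where $\psi=[y_i+y_j,\phi_{ij}]$ for some odd $y$. The map $\psi$ supercommutes with the remaining $x_l$. Hence $1-s_{ij}=[x,\psi]$. ∎

**Lemma 2.5.** *For every $M\in\operatorname{Rep}G$, the module $M^{T_k}$ is admissible.*

*Proof.* Assume $k\ge2$ and put $I=\{3,\dots,k\}$. The subgroup $GL(U_1\oplus U_2)=GL(U\otimes\mathbb C^2)$ commutes with $S_I$, and $s_{12}\in1\otimes GL_2$.

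Let $\mathcal R$ be the algebra of all linear endomorphisms of $M^{T_I}$ that supercommute with $\Lambda_I$. Let $\pi\in\mathcal R$ be the natural projection onto the $(-1)$-eigenspace of $s_{12}$ in $M^{T_k}$.

Take $0\ne y\in\mathfrak{sl}(U)_{\bar1}$ and put $x=y\otimes1$. Choose an odd $\xi$ with $[y,\xi]=1_U$. Then $[x,\xi\otimes a]=1\otimes a$ for $a\in\mathfrak{gl}_2$. Let $x$ act on $\mathcal R$ by the supercommutator. Left multiplication by $1\otimes a$ is then null-homotopic. So the connected group $GL_2$, acting by left multiplication, acts trivially on $DS_x\mathcal R$.

On the direct summand $\pi\mathcal R\pi$, the element $s_{12}$ acts by $-1$. Hence $DS_x(\pi\mathcal R\pi)=0$. By Lemma 2.3, $\pi\mathcal R\pi$ is free over $\Lambda(e_1+e_2,f_1+f_2)$. Its invariant element $2\pi$ thus has the form $[e_1+e_2,[f_1+f_2,\phi]]$. On $M^{T_k}$ this is (2). ∎

## 3. The Duflo–Serganova functor on induced modules

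In Sections 3–5 we fix $k$. We write $N=N_k$ and $T=T_k$, and say "degenerate" for "$k$-degenerate".

The quotient $X=G/N$ is a smooth affine supervariety. Its points are *frames*: $G_0$-translates of the decomposition (1), with the $B_i$ unordered. In the orthosymplectic case each $B_i$ carries its unordered pair $\{U_i,U_i^*\}$.

For $I\subset[k]$ put
$$E^I=E_k\oplus\bigoplus_{j\in[k]\setminus I}B_j,\qquad G^I=G(E^I),\qquad N^I=N\cap G^I,\qquad X_I=G^I/N^I.$$
The pair $(G^I,N^I)$ is of the same kind as $(G,N)$. The points of $X_I$ are the frames containing $B_i$ for all $i\in I$.

The fixed scheme $X^{T_I}$ is smooth, and its tangent spaces are quotients of $\mathfrak g^{T_I}$. So the orbits on it of the centralizer $GL(U)^I\times G^I$ are open and closed. The supervariety $X_I$ is one of these orbits.

An $N$-module $W$ defines a homogeneous bundle $\mathcal W$ on $X$. Its sections over $X_I$ form the $S_I\times G^I$-module $\Gamma_I(W)=\operatorname{Ind}_{N^I}^{G^I}W$. The restriction maps between these modules are $S_k$-equivariant.

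**Proposition 3.1.** *Let $W=V\boxtimes P$, with $V$ admissible and $P$ finite-dimensional projective. Let $x=\sum x_i\in(\operatorname{Lie}S_k)_{\bar1}$ and $J=\{i:x_i\ne0\}$. For every $I\subset[k]$, restriction induces an isomorphism*
$$DS_x\Gamma_I(W)\xrightarrow{\ \sim\ }DS_x\Gamma_{I\cup J}(W).$$

This is in the spirit of the localization theorem of [SS2]. Here the zero locus of $x$ is generally larger than $X_{I\cup J}$, and we must show that the excess contributes nothing.

*Proof.* Replace $(G,N)$ by $(G^I,N^I)$ and $x$ by $\sum_{i\notin I}x_i$. We may then assume $I=\varnothing$, at the cost of using the differential $Q=x+\delta$. Here $\delta$ is the odd square-zero $N$-endomorphism of $W$ given by the discarded components. It acts through $V$, and Lemma 2.4 applies to $Q$. Put $h=x^2=Q^2$.

*Step 1: the centralizer $C$ of $x$ in $G_0$.*

After conjugating by $(A_0)^k$, where $A_0$ denotes the even part of $A$, any two nonzero $x_i$ are either equal or not $A_0$-conjugate. Let $r_1,r_2,\dots$ be the multiplicities of the distinct ones.

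For $i\in J$, the space $U_i$ is an indecomposable $\mathbb Z/2$-graded $\mathbb C[x]$-module whose even endomorphisms are scalars. It is not isomorphic to $U_i^*$. Indeed, duality changes the sign of $x_i^2$, and when $x_i^2=0$ it changes the parity of $\ker x_i$.

Apply Wedderburn's theorem to the algebra of even endomorphisms of $E$ commuting with $x$. In the orthosymplectic case, also take fixed points of the involution defined by the form. This gives
$$C=C_u\rtimes(R\times G^J_0),\qquad R=\prod_aGL_{r_a},$$
with $C_u$ unipotent. Moreover $C\cap N_0=N_R\times N^J_0$, where $N_R\subset R$ is the group of monomial matrices.

Put $C'=C_u\rtimes R$. This is the kernel of the action of $C$ on $DS_xE=E^J$. Monoidality gives $DS_x\mathfrak g=\mathfrak g^J$, and so
$$\operatorname{Lie}C'=[x,\mathfrak g_{\bar1}^h].\tag{4}$$
The $C$-orbit of the base point is
$$O\cong C'/N_R\times(X_J)_0.\tag{5}$$
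The cohomology of $R/N_R$ is the Weyl-invariant part of the cohomology of the flag variety of $R$. Therefore
$$H^\bullet_{dR}(C'/N_R)=\mathbb C.\tag{6}$$

*Step 2: a spectral sequence.*

Let $\mathcal J\subset\mathcal O_X$ be the ideal generated by the odd functions. Let $\Gamma^j$ be the $h$-invariant sections of $\mathcal J^j\mathcal W$, with $\Gamma^j=\Gamma^0$ for $j<0$. This filtration is finite, and $Q\Gamma^j\subset\Gamma^{j-1}$. Put
$$\mathsf Z_r^j=\{v\in\Gamma^j:Qv\in\Gamma^{j+r-1}\},\qquad \mathsf E_r^j=\mathsf Z_r^j/(\mathsf Z_{r-1}^{j+1}+Q\mathsf Z_{r-1}^{j-r+2}).$$
This spectral sequence converges to $DS_Q\Gamma_\varnothing(W)$, and its differential $d_r$ has degree $r-1$.

Write $\mathfrak g=\mathfrak n\oplus\mathfrak m$, where $\mathfrak m$ is the sum of the nonzero $T$-weight spaces. Translating gives $\mathfrak g=\mathfrak n_p\oplus\mathfrak m_p$ for each $p\in X_0$. Let $\mathcal M$ be the bundle on $X_0$ with fibres $(\mathfrak m_p)_{\bar1}$. Then
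$$\mathsf E_0=\Gamma(X_0,\Lambda^\bullet\mathcal M^*\otimes\mathcal W)^h.$$
Each $a\in\mathfrak g_{\bar1}$ projects to a section $\sigma_a$ of $\mathcal M$. It acts on the associated graded by contraction with $\sigma_a$. So $d_0$ is the Koszul differential of $\sigma_x$.

Let $Z$ be the zero scheme of $\sigma_x$. At $p\in Z$, the derivative of $\sigma_x$ is, up to sign,
$$\operatorname{ad}x:(\mathfrak m_p)_{\bar0}\to(\mathfrak m_p)_{\bar1}.$$
Its kernel is the tangent space to the $C$-orbit of $p$. Hence $Z$ is smooth and its $C$-orbits are open and closed.

Let $\mathcal E$ be the cokernel bundle of this derivative. In a suitable local basis, $\sigma_x$ is a regular sequence followed by zeros. So restriction to $Z$ identifies the Koszul homology with $\Lambda^\bullet\mathcal E^*\otimes\mathcal W$. The element $h=x^2$ acts trivially on $Z$ and on $\mathcal E$. Therefore
$$\mathsf E_1=\Gamma(Z,\Lambda^\bullet\mathcal E^*\otimes\mathcal W^h).$$

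Our spectral sequence is a module over the one for $(\mathbb C[X],x)$. In the latter $d_1=0$, because $d_1$ is odd and preserves exterior degree. So our $d_1$ is linear over $\Gamma(Z,\Lambda^\bullet\mathcal E^*)$. In degree zero it is the action of $Q$ on fibres, since evaluation at $p$ is $\mathfrak n_p$-equivariant. Thus
$$\mathsf E_2=\Gamma(Z,\Lambda^\bullet\mathcal E^*\otimes\mathcal H),\qquad\mathcal H_p=DS_Q\mathcal W_p.$$

A point $p\in Z$ is a frame $B_1'\oplus\dots\oplus B_k'\oplus E'$ all of whose pieces are $x$-stable. If $x|_{E'}\ne0$, then $\mathcal H_p=0$, because $P$ is projective.

If $x|_{E'}=0$, the Krull–Schmidt theorem gives isomorphisms $U_i\cong U_i'$ of graded $\mathbb C[x]$-modules. Here we may have to renumber, and to exchange some $U_i'$ with their duals. These isomorphisms extend to an element of $C$ carrying the base point to $p$. So $\mathcal H$ is supported on $O$.

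*Step 3: the differential $d_2$.*

Let $a\in\mathfrak g_{\bar1}^h$. The operator $Qa+aQ=[x,a]$ lies in $\operatorname{Lie}C$ and preserves the filtration. Hence $a\mathsf Z_r^j\subset\mathsf Z_r^{j-1}$ for $r\le2$. It follows that $a$ induces an operator $\iota_a$ on $\mathsf E_2$, namely contraction with the image of $\sigma_a$ in $\mathcal E$, and that
$$d_2\iota_a+\iota_ad_2=[x,a].\tag{7}$$
The sections $\sigma_a$ with $a\in\mathfrak g^h_{\bar1}$ span $\mathcal E$.

By (4), $\operatorname{ad}x$ gives an exact sequence of bundles on $O$,
$$0\to\mathcal K\to\mathcal E\to\mathcal T\to0.$$
Here $\mathcal T$ is the tangent bundle along the first factor of (5), and $\sigma_a$ maps to the vector field of $[x,a]$. The kernel has fibres $\mathcal K_p=(DS_x\mathfrak m_p)_{\bar1}$ and is spanned by the $\sigma_a$ with $[x,a]=0$. Since $DS_x\mathfrak g=\mathfrak g^J$, the restriction of $\mathcal K$ to $(X_J)_0$ is the odd tangent bundle of $X_J$.

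Let $F_q\subset\mathsf E_2$ consist of the elements killed by every product of $q+1$ operators $\iota_a$ with $[x,a]=0$. By (7) this is a subcomplex, and
$$F_q/F_{q-1}=\Gamma(O,\Lambda^\bullet\mathcal T^*\otimes\Lambda^q\mathcal K^*\otimes\mathcal H).$$

The group $N_R$ commutes with $G^J$, so it acts trivially on $\mathcal K$ over $(X_J)_0$. It is generated by $T_J$ and the $s_{ij}$ with $x_i=x_j\ne0$. By Lemma 2.4 it also acts trivially on $\mathcal H$ there. So both bundles are $C'$-equivariantly pulled back from $(X_J)_0$, and
$$F_q/F_{q-1}=\Omega^\bullet(C'/N_R)\otimes\Theta_q,\qquad\Theta_q=\Gamma((X_J)_0,\Lambda^q\mathcal K^*\otimes\mathcal H).$$

On this quotient, (7) is Cartan's formula. Thus $d_2-d_{dR}\otimes1$ raises the degree of forms by one and anticommutes with all contractions. By induction on the degree, it is zero. By (6), the cohomology of $F_q/F_{q-1}$ is $1\otimes\Theta_q$.

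*Step 4: comparison.*

On $\Gamma_J(W)$, the operator $Q$ is induced by an $N^J$-endomorphism of $W$. The corresponding spectral sequence therefore has $\mathsf E_2=\mathsf E_\infty=\bigoplus_q\Theta_q$.

Restriction maps $F_q$ into $\bigoplus_{q'\le q}\Theta_{q'}$. The induced map $F_q/F_{q-1}\to\Theta_q$ is restriction of forms to the base point of $C'/N_R$. It is a quasi-isomorphism by Step 3. So restriction is an isomorphism on $\mathsf E_3$. As the filtrations are finite, the proposition follows. ∎

## 4. A Mackey decomposition

Write $I^c=[k]\setminus I$, and let $\operatorname{ev}:\operatorname{Ind}_N^GW\to W$ be evaluation at the base point.

**Theorem 4.1.** *Let $W=V\boxtimes P$, with $V$ admissible and $P$ finite-dimensional projective. There are $\Lambda_I$-modules $Y_I'$ and an isomorphism of $S_k$-modules*
$$(\operatorname{Ind}_N^GW)^T\cong W\oplus\bigoplus_{I\subsetneq[k]}\Lambda_{I^c}\boxtimes Y_I'$$
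*whose first component is $\operatorname{ev}$. Moreover, $\operatorname{ev}$ splits over $N$ and its kernel is degenerate.*

*Proof.* Let $Y_I(W)\subset\Gamma_I(W)^T$ be the sections vanishing on $X_{I\cup\{j\}}$ for all $j\in I^c$. Since $X_{[k]}$ is the base point, $Y_{[k]}(W)=W$.

*Step 1: the arrangement of the $X_I$.*

Let $p\in X_0$ and $I_p=\{i:p\in X_{\{i\}}\}$. Choose formal coordinates at $p$ that are $T_{I_p}$-weight vectors. For $I\subset I_p$, the subvariety $X_I$ agrees with $X^{T_I}$ near $p$. It is therefore cut out by the coordinates on which $T_I$ acts nontrivially. The other $X_I$ do not contain $p$.

Thus each monomial $\mu$ determines a set $I(\mu)$ such that $\mu|_{X_I}\ne0$ exactly when $I\subset I(\mu)$. Exactness can be checked on completed stalks, one monomial at a time. Since $X$ is affine and taking $T$-invariants is exact, we obtain two facts.

(a) The following Čech sequence is exact:
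$$0\to Y_I(W)\to\Gamma_I(W)^T\to\bigoplus_{I'\supset I,\ |I'\setminus I|=1}\Gamma_{I'}(W)^T\to\dots\to\Gamma_{[k]}(W)^T\to0.$$

(b) List the subsets $I_1,I_2,\dots$ of $[k]$ in order of non-increasing size. The sections vanishing on $X_{I_1},\dots,X_{I_j}$ form a filtration of $\Gamma_\varnothing(W)^T$. Restriction identifies its successive quotients with the $Y_{I_j}(W)$. Locally, both are spanned by the monomials with $I(\mu)=I_j$.

*Step 2: $Y_I(W)$ is free over $\Lambda_{I^c}$.*

This assertion involves only the pair $(G^I,N^I)$, so we may assume $I=\varnothing$. Let $0\ne x\in(\operatorname{Lie}S_k)_{\bar1}$, let $J$ be as in Proposition 3.1, and choose $j\in J$.

For $I'\not\ni j$, both $DS_x\Gamma_{I'}(W)$ and $DS_x\Gamma_{I'\cup\{j\}}(W)$ map isomorphically to $DS_x\Gamma_{I'\cup J}(W)$. So the map between them is an isomorphism. The same holds on $T$-invariants, since $T$ is central in $S_k$.

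The total complex of the resolution in (a), with $x$ as second differential, is therefore acyclic. Hence $DS_xY_\varnothing(W)=0$, and Lemma 2.3 applies.

*Step 3: making this compatible with $\Lambda_I$.*

We use an argument modelled on the Auslander–Reiten criterion for projective bimodules [AR]. Fix $I$ and put $\Lambda=\Lambda_{I^c}$, with augmentation ideal $\Lambda^+$. Let $\mathcal R$ be the superalgebra of all linear endomorphisms of $V$ that supercommute with $\Lambda_I$.

The wreath product on the indices $I^c$ acts on $V$ through $\mathcal R$. Also $\phi_{ij}\in\mathcal R$ for $i,j\in I^c$. Consequently *every* finite-dimensional $\mathcal R$-module $V'$ is an admissible module for this wreath product.

Working with the pair $(G^I,N^I)$, define
$$\Phi(V')=Y_I(V'\boxtimes P)\ \subset\ \Psi(V')=\Gamma_I(V'\boxtimes P)^{T_{I^c}}.$$
The functor $\Psi$ is exact. By (a), so are $\Phi$ and $\Psi/\Phi$. By Step 2, $\Phi$ takes values in free $\Lambda$-modules. Short exact sequences of free modules split, so $\bar\Phi=\Phi/\Lambda^+\Phi$ is exact too.

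Each of these four functors is the tensor product over $\mathcal R$ with its value on $\mathcal R$. That value is a flat right $\mathcal R$-module. It is therefore projective, since $\mathcal R$ is finite-dimensional.

Choose an $\mathcal R$-linear section $\bar\Phi(\mathcal R)\to\Phi(\mathcal R)$. As $\Phi(\mathcal R)$ is free over $\Lambda$, this gives an isomorphism of bimodules $\Lambda\otimes\bar\Phi(\mathcal R)\cong\Phi(\mathcal R)$. The algebra $\Lambda_I$ acts on $V$ by $\mathcal R$-endomorphisms. Tensoring with $V$ therefore gives an isomorphism of $S_k$-modules
$$Y_I(W)\cong\Lambda_{I^c}\boxtimes\bar\Phi(V).$$
In particular, $Y_I(W)$ is $S_I$-projective.

Similarly, $\Phi(\mathcal R)\subset\Psi(\mathcal R)$ splits over $\mathcal R$. So $Y_I(W)\subset\Gamma_I(W)^T$ splits over $S_I$. By relative projectivity it has an $S_k$-linear retraction $\rho_I$.

*Step 4: conclusion.*

By (b), the map
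$$\Gamma_\varnothing(W)^T\to\bigoplus_IY_I(W),\qquad v\mapsto\big(\rho_I(v|_{X_I})\big)_I,$$
is triangular with invertible diagonal. It is the required isomorphism.

The nonzero $T$-weight spaces of $\operatorname{Ind}_N^GW$ lie in $\ker(\operatorname{ev})$ and are degenerate. So $\ker(\operatorname{ev})$ is degenerate and $\operatorname{ev}$ splits over $S_k$. Since $W\in\mathcal P_k(N)$, it splits over $N$. ∎

## 5. Proofs of Theorems A and B

Write $\operatorname{Ind}=\operatorname{Ind}_N^G$ and $\operatorname{Res}=\operatorname{Res}_N$. By Lemma 2.2, an $S_k$-projective indecomposable has level $k$ exactly when it is not degenerate. Together with (3), this proves Theorem A(2).

**Construction of the correspondence.** Let $M$ be an indecomposable $G$-module of level $k$. Then
$$M\mid\operatorname{Ind}_{A_k}^GM=\operatorname{Ind}\big(M|_{A_k}\boxtimes\mathbb C[G_k]\big).$$
The module $M$ is finite-dimensional with local endomorphism ring. So $M\mid\operatorname{Ind}W$ for some $W=V\boxtimes P$, where $V$ is an indecomposable summand of $M|_{A_k}$ and $P$ is indecomposable projective.

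The module $V$ is not degenerate, since otherwise $M$ would be $S_{k-1}$-projective. Hence its summand $V^T$ is nonzero, and $V=V^T$. By Lemma 2.5, $V$ is admissible.

Write $\operatorname{Ind}W=M\oplus M'$. By Theorem 4.1,
$$\operatorname{Res}M\oplus\operatorname{Res}M'\cong W\oplus Y$$
with $Y$ degenerate. As $W$ has local endomorphism ring, it splits off one of the two terms on the left and can be cancelled. It cannot split off $\operatorname{Res}M'$, for then $\operatorname{Res}M\mid Y$ would be degenerate. Hence
$$\operatorname{Res}M\cong W\oplus Y',\qquad Y'\oplus\operatorname{Res}M'\cong Y.$$
So $Y'$ and $M'$ are degenerate. Since $M'$ is also $S_k$-projective, it is $S_{k-1}$-projective.

This proves both relations in Theorem A(1). The first determines $W$ from $M$, and the second determines $M$ from $W$.

**Surjectivity.** Let $W=V\boxtimes P$ be admissible and indecomposable of level $k$. By Theorem 4.1, $W$ is an $N$-summand of $\operatorname{Ind}W$. It is therefore an $N$-summand of the finite-dimensional $G$-submodule $M''$ that it generates.

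By Lemma 2.1, $\operatorname{Res}\Xi_k$ has a summand $\mathbb C\boxtimes K$ with $K\ne0$. Since $P$ is projective, $P\mid P\otimes K\otimes K^*$. Thus
$$W\mid\operatorname{Res}(M''\otimes\Xi_k\otimes\Xi_k^*).$$
So $W\mid\operatorname{Res}M$ for some indecomposable $M\in\mathcal P_k(G)$. This $M$ is not degenerate. It therefore has level $k$, and its correspondent is $W$. This proves Theorem A(1).

**Morphisms.** Let $\mathcal Q$ be the category of all $N$-modules modulo the maps factoring through degenerate modules. There are functors
$$\mathcal P_k(G)/\mathcal P_{k-1}(G)\xrightarrow{\operatorname{Res}}\mathcal Q\longleftarrow\mathcal A_k/\mathcal P_{k-1}(N).$$
By part (1) they have the same essential image. The right-hand functor is full. It is faithful by Lemma 2.2, since $W\otimes\mathcal D_k\in\mathcal P_{k-1}(N)$ for $W\in\mathcal P_k(N)$.

It remains to show that $\operatorname{Res}$ is fully faithful. It suffices to consider maps $M_1\to M$ with $M$ indecomposable of level $k$. Let $W$ be its correspondent, and choose $j:M\to\operatorname{Ind}W$ and $q:\operatorname{Ind}W\to M$ with $qj=1$.

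Given an $N$-map $u:M_1\to M$, let $\tilde u:M_1\to\operatorname{Ind}W$ be the $G$-map with $\operatorname{ev}\circ\,\tilde u=\operatorname{ev}\circ\,ju$. Then $q\tilde u-u=q(\tilde u-ju)$ factors through $\ker(\operatorname{ev})$, which is degenerate. This proves fullness.

Suppose a $G$-map $g:M_1\to M$ vanishes in $\mathcal Q$. By Lemma 2.2(2), $\operatorname{ev}\circ\,jg$ factors over $N$ through the $G$-map $M_1\to M_1\otimes\mathcal D_k$. By Frobenius reciprocity, $jg$ factors through it over $G$. So $g=qjg$ factors through $M_1\otimes\mathcal D_k\in\mathcal P_{k-1}(G)$. This proves faithfulness and completes the proof of Theorem A. ∎

**Proof of Theorem B.** The case $d=0$ is trivial, so take $k=d\ge1$. The tensor functor $F$ exists by [ESS, Theorem 2.5]. The supergroup $G_d$ has defect zero, so all its modules are projective and $\mathcal P_d(N_d)=\operatorname{Rep}N_d$.

All summands of a finite-dimensional degenerate module have superdimension zero. So indecomposables of nonzero superdimension have level $d$, the correspondence preserves superdimension, and $F(M)$ is the correspondent of $M$. The first assertion now follows from Theorem A(1).

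By (3), $\overline{\operatorname{Rep}N_d}=\overline{\operatorname{Rep}A_d}\boxtimes_{\mathrm{sVec}}\operatorname{Rep}G_d$. By Theorem A(2), $F$ is an equivalence onto $\mathcal C\boxtimes_{\mathrm{sVec}}\operatorname{Rep}G_d$, where $\mathcal C\subset\overline{\operatorname{Rep}A_d}$ is spanned by the admissible modules. The case $E_d=0$ identifies $\mathcal C$ with the semisimplification for $GL(d|d)$ or $OSp(2d|2d)$. ∎

## 6. Defect groups

We use the following results of [SSV].

- Every quasireductive supergroup $H$ has a Sylow subgroup, relative to which all $H$-modules are projective. Sylow subgroups are oddly generated, and so have no nontrivial characters (Theorems 1.2 and 1.4).
- Let $D\subset G$ be quasireductive with no nontrivial characters. Let $G_c\subset G_0$ be a maximal compact subgroup containing a maximal compact subgroup of $D_0$. Integrate an invariant Berezin form over the compact supermanifold $(G/D)_c$ supported on $G_c/(G_c\cap D_0)$. This gives a nonzero invariant functional $\int$ on $\mathbb C[G/D]$ (Proposition 5.2).
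- An invariant functional on $\mathbb C[G/D]$ is unique up to a scalar (Lemma 3.5). The pairing $\int uv$ identifies $\mathbb C[G/D]$ with the $G$-finite vectors in its dual (Corollary 3.4).

They give an analogue of Higman's criterion. Here $\operatorname{End}M$ denotes all linear endomorphisms of $M$.

**Lemma 6.1.** *Let $D$ be as above, and let $M\in\operatorname{Rep}G$ be $D$-projective. Then $1_M=\int\varphi$ for some homogeneous $\varphi\in(\operatorname{End}M\otimes\mathbb C[G/D])^G$.*

*Proof.* A retraction of $M\to M\otimes\mathbb C[G/D]$ gives a $G$-map $\rho:\mathbb C[G/D]\to\operatorname{End}M$ with $\rho(1)=1_M$. Its matrix entries are $G$-finite functionals. So $\rho(u)=\int\varphi u$ for a unique $\varphi$, which is invariant by uniqueness. ∎

**Proposition 6.2.** *Let $M\in\operatorname{Rep}G$ satisfy $DS_xM\ne0$ for all $x\in(\operatorname{Lie}S_k)_{\bar1}$. If $M$ is $D$-projective, then $D$ contains a conjugate of $S_k$.*

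*Proof.* Replace $D$ by a Sylow subgroup of $D$. Choose $G_c$ containing the maximal compact subgroup $T_c$ of $T=T_k$. Conjugate $D$ so that $G_c\cap D_0$ is maximal compact in $D_0$.

Suppose $S_k$ lies in no point stabilizer of $G/D$. We will find an $x$ with no zeros on the compact form $(G/D)_c$, although it may have zeros on $G/D$.

The $T$-fixed points of $(G/D)_c$ form finitely many orbits of the centralizer $C_{G_c}(T)$. Choose representatives $p_1,\dots,p_r$. The elements of $(\operatorname{Lie}S_k)_{\bar1}$ vanishing at $p_j$ form a proper subspace, so they lie in the kernel of a nonzero linear form $\ell_j$.

Choose $x=\sum(a_ie_i+b_if_i)$ with two properties. First, the absolute values of its $2k$ coordinates are so far apart that, in each $\ell_j(x)$, one term exceeds the sum of the absolute values of the others. Second, the numbers $a_ib_i$ are linearly independent over $\mathbb Q$.

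The second property means that $T$ is the smallest algebraic group whose Lie algebra contains $x^2$. So a zero of $x$ on $(G/D)_c$ is $T$-fixed, and equals $cp_j$ for some $c\in C_{G_c}(T)$. Then $\ell_j(c^{-1}x)=0$. But $c$ multiplies each $e_i$ and $f_i$ by a scalar of modulus one, which contradicts the first property. So $x$ has no zeros on $(G/D)_c$.

We finish with the localization argument of Schwarz and Zaboronsky [SZ]. Choose finitely many odd $T$-weight vectors $\zeta_l\in\mathbb C[G/D]$ such that the functions $x\zeta_l$ have no common zero on $(G/D)_c$. Choose smooth even functions $u_l$, of the opposite $T_c$-weights, whose values are $\overline{x\zeta_l}$.

Then $\zeta=\sum u_l\zeta_l$ is $T_c$-invariant and $x\zeta$ is invertible. So $\theta=\zeta/(x\zeta)$ satisfies $x\theta=1$. With $\varphi$ as in Lemma 6.1, invariance of the integral gives
$$1_M=\int\varphi=\int x(\theta\varphi)=\pm\Big[x,\int\theta\varphi\Big].$$
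Hence $DS_xM=0$, a contradiction. ∎

**Proof of Theorem C.** We use the following known fact [ESS, Lemma 4.1]. For a simple module $L$ of atypicality $k$ and a homological $x$, we have $DS_xL\ne0$ if and only if $x$ has rank at most $k$.

With Proposition 6.2 this gives (ii)⇒(iii), and (i)⇒(ii) is trivial. The implication (iii)⇒(i) is [ESS, Theorem 4.4]. It also follows from Theorem A, as we now show.

Let $M\in\mathcal B$ be indecomposable of level $l\ge1$, with correspondent $V\boxtimes P$. The natural $N_l$-complement to $\mathfrak g_l$ in $\mathfrak g$ is $l$-degenerate, since over $S_l$ it is a summand of $\bigoplus_{i\le l}(B_i\otimes E^*\oplus E\otimes B_i^*)$. Symmetrization therefore gives $\mathcal U(\mathfrak g)=\mathcal U(\mathfrak g_l)\oplus Y$ as $N_l$-modules, with $Y$ being $l$-degenerate.

Write $z\in\mathcal U(\mathfrak g)^G$ accordingly as $z'+z''$. The action of $z''$ on $M$ factors through $Y\otimes M$. So $z$ acts as $1\boxtimes z'$ modulo $l$-degenerate modules. Hence the eigenvalue of $z$ on $M$ depends only on $P$.

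Thus $M$ has the same atypicality as the module $M_0$ corresponding to $\mathbb C\boxtimes P$. Since $DS_{e_1+\dots+e_l}M_0\ne0$, this atypicality is at least $l$. So $l\le k$, and $M$ is $S_k$-projective. ∎

## 7. Proof of Theorem D

**Part (1).** The supergroup $G_1$ has positive defect. Let $g:P\to\mathbb C\to P'$ be the composite of the projective cover and the injective hull of its trivial module.

By Theorem A with $k=1$, the map $1\boxtimes g$ corresponds to a map $\tilde g:M_1\to M_2$ in $\mathcal P_1(G)$. The functor $DS_{e_1}$ kills $1$-degenerate modules, so $DS_{e_1}\tilde g=g$. Embed $M_1$ in a finite-dimensional projective module $\tilde P$, and use $\tilde g$ and this embedding to form
$$0\to M_1\to M_2\oplus\tilde P\to M\to0.$$

If $x$ has rank at least $2$, then $DS_x\Xi_1=\mathbb S_\lambda(DS_xE)=0$. By Lemma 2.2(1), $DS_x$ then kills $\mathcal P_1(G)$, and hence kills $M$. So $M$ is supported in rank at most $1$.

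The long exact sequence for $e_1$ gives an exact sequence of $G_1$-modules
$$0\to P'/\mathbb C\to DS_{e_1}M\to\Pi\ker g\to0.$$
The torus $\operatorname{diag}(z,1)\subset GL(U_1)$ commutes with $G_1$ and rescales $e_1$. It acts trivially on the first term. It acts on the last term by a nontrivial character, since the connecting map is induced by $e_1$. So the sequence splits.

The summand $P'/\mathbb C$ has superdimension $-1$. Hence the tensor functor $DS_{e_2+\dots+e_d}\circ DS_{e_1}$ does not kill $M$. This functor sends $E$ to $E_d$, so it kills $\Xi_{d-1}$. By Lemma 2.2(1) it kills all of $\mathcal P_{d-1}(G)$. Thus $M$ is not $S_{d-1}$-projective.

**Part (2).** Let $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_{\bar0}\oplus\mathfrak g_+$ be the standard grading of $\mathfrak{gl}(n|n)$. Let $G^+$ be the purely odd subgroup with Lie superalgebra $\mathfrak g_+$, and put $H=G_0G^+$. Consider the Kac module
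$$K=\operatorname{Ind}_H^G\mathbb C=\Lambda^\bullet(\mathfrak g_-^*).$$
It is $G^+$-projective, since $H/G^+$ is reductive. It is indecomposable, since $\operatorname{Hom}_G(K,K)=\operatorname{Hom}_H(K,\mathbb C)=\mathbb C$.

We claim that $G^+$ is a vertex of $K$. Let $D\subsetneq G^+$. Choose a basis $x_1,\dots,x_c$ of a complement to $\operatorname{Lie}D$ in $\mathfrak g_+$, with $x_1$ an invertible $n\times n$ matrix.

For $Y\in\operatorname{Rep}G$ we have $Y^D=(Y\otimes\mathbb C[G/D])^G$. By the Yoneda lemma, natural maps $Y^D\to Y^G$ correspond to invariant functionals on $\mathbb C[G/D]$. So they are all multiples of $\int$.

We can write one down. Let $y_1,\dots,y_{n^2}$ be a basis of $\mathfrak g_-$. Let $\operatorname{pr}$ be the projection onto the $G_0$-isotypic component of type $\beta=\Lambda^{n^2}\mathfrak g_+$. Put
$$\operatorname{Tr}(v)=y_1\cdots y_{n^2}\operatorname{pr}(x_1\cdots x_cv).$$
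The vector $\operatorname{pr}(x_1\cdots x_cv)$ is $\mathfrak g_+$-invariant of type $\beta$. The module $\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak h)}\beta$ is isomorphic to $K$ up to parity, and its lowest-degree line is trivial. So $\operatorname{Tr}(v)$ is $G$-invariant.

By the PBW theorem, $\operatorname{Tr}$ is nonzero on $\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak h)}Y'$, where $Y'$ is the injective hull of $\beta$ over $H$. Hence $\operatorname{Tr}$ is a nonzero multiple of $\int$.

Now take $Y=\operatorname{End}K$. By degrees, $\operatorname{pr}(\psi)$ is the component of $\psi$ mapping $\Lambda^0$ to $\Lambda^{n^2}$. In the matrix coordinate $\xi$ on $\mathfrak g_-$, the element $x_1$ acts by the vector field $\xi\mapsto\pm\xi x_1\xi$. Since $x_1$ is invertible, this is the Chevalley–Eilenberg differential of $\mathfrak{gl}_n$.

This differential kills $\Lambda^0$. Its image has no component in $\Lambda^{n^2}$, because $\mathfrak{gl}_n$ is unimodular. Therefore $\operatorname{pr}([x_1,\psi])=0$ for every $\psi$, and $\operatorname{Tr}$ vanishes on $(\operatorname{End}K)^D$. By Lemma 6.1, $K$ is not $D$-projective. This proves the claim.

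On the other hand, $K$ is $S_n$-projective, so it has a vertex inside $S_n$. The subgroup $G^+$ is normalized by $G_0$ and, for $n\ge2$, is not contained in $S_n$. The two vertices are therefore not conjugate. ∎
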